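\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\Zl}{\overline{\mathbb{Z}}_\ell}
\newcommand{\w}{\varpi}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\LG}{L^{\mathrm{Gal}}}
\newcommand{\XY}{[X^{\pm1},Y^{\pm1}]}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ind}{\mathrm{ind}}
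\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{\textbf{The local Bump-Friedberg $L$-function in families and modulo $\ell$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a $p$-adic field. By work of Matringe, the gcd of the Bump-Friedberg integrals of a complex generic representation of $GL(n,F)$ is the product of the standard and exterior square $L$-factors of its Langlands parameter. We show that these Galois factors determine the whole module of integrals, in families and with integral coefficients. For a finitely generated projective representation over any subring of $\C$ containing $\Z[q^{-1/2},\mu_{p^\infty}]$, a formal series in two variables is a linear combination of Bump-Friedberg integrals if and only if the poles of each of its generic specialisations are bounded by the Galois factor. This applies to the universal Whittaker model over the integral Bernstein centre. We deduce that, for every prime $\ell\neq p$, the integrals of any $\ell$-modular representation of Whittaker type span a principal fractional ideal of $\Fl\XY$, and we give its generator in Galois terms.
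\end{abstract}

\section{Introduction}

This paper continues the study of the local integrals of Bump and Friedberg \cite{BF}, which are series in $X=q^{-s_1}$ and $Y=q^{-s_2}$. For complex representations, Matringe proved in \cite{M15} that their gcd on the line $(s_1,s_2)=(s+1/2,2s)$ is the Galois factor
$$\LG(\phi)=L(X,\phi)L(Y,\wedge^2\phi),$$
and he obtained the gcd in two variables in \cite{M17}. Jo \cite{Jo} extended \cite{M15} to local fields of odd characteristic. Jin, Liu and Sun \cite{JLS} have developed the archimedean theory, and identified the $\varepsilon$-factors of principal series. These results concern complex representations taken one at a time. Starting from the theorem of \cite{M17}, we determine the module spanned by the integrals when the representation varies in a family with integral coefficients, and then the $L$-factor modulo $\ell$. As in \cite{M17}, $F$ has characteristic zero and there is no ramified twisting character. We do not compute $\varepsilon$-factors.\\

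Section \ref{prelim} defines the integrals of an arbitrary smooth representation $\Pi$ over a ring. They are formal series with coefficients in the Whittaker quotient $\Pi_\theta$, as in the work of Moss \cite{Mo} on Rankin-Selberg integrals. We denote their span by $I(\Pi)$.\\

In Section \ref{structure} we take $\Pi$ projective. A local form of the unfolding of \cite{BF}, in the spirit of \cite{SV}, identifies $I(\Pi)$ with a module of coinvariants. We filter this module using derivatives and the orbit computations of \cite{M15}.\\

Section \ref{equality} contains our first main result (Theorem \ref{main}). If $\Pi$ is finitely generated and projective over a subring of $\C$ containing $\Z[q^{-1/2},\mu_{p^\infty}]$, then
$$I(\Pi)=\{z\in\Pi_\theta((X,Y)) : \alpha(z)\in \LG(\phi(\pi))\,\C\XY \text{ for all } \alpha:\Pi\to\pi\},$$
where $\pi$ runs over the complex generic representations. The Fourier transform provides a second filtration of $I(\Pi)$, and a comparison of depths reduces the theorem to codimension two, apart from one case on $GL(3)$. The vanishing conditions that appear are analogous to the wheel conditions of Feigin and Odesskii \cite{FO}, and Theorem \ref{wheelthm} to Negu\c{t}'s theorem on shuffle algebras \cite{N}.\\

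In Section \ref{modular} we prove our second main result (Theorem \ref{modthm}). For every representation $\pi$ of Whittaker type over $\Fl$ or $\C$, the fractional ideal $I(\pi)$ is principal, with an explicit generator. There is no hypothesis on $\ell\neq p$. The closest earlier results are those of Kurinczuk and Matringe \cite{KM1} and of Droschl \cite{Dr} on $\ell$-modular factors of pairs. Like Droschl, we attach a parameter to $\pi$ by a generic extension in the sense of \cite{Re}. In contrast with factors of pairs, some non-banal cuspidal representations contribute poles, as was found for cuspidal Asai factors in \cite{KM2}. To produce poles we apply Theorem \ref{main} to the Hilbert series of a variety suggested by the $L$-sheaves of \cite{BZSV}. The idea that equivariant $K$-classes satisfy wheel conditions appears in \cite{Zh}.

\section{Preliminaries}\label{prelim}

\subsection{Notations and basic facts}

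Let $F$ be a finite extension of $\Q_p$, with uniformiser $\w$, valuation $\val$ and residue field of order $q$. Put $R_0=\Z[q^{-1/2},\mu_{p^\infty}]\subset\C$. Coefficient rings are commutative $R_0$-algebras, and representations are smooth. Haar measures give open pro-$p$ subgroups a volume in $p^{\Z}$. We write $\Sc(V)$ for the space of locally constant compactly supported functions $V\to R_0$.

Let $G_n=GL(n,F)$, with $G_k$ embedded in the upper left corner. Let $N_n$ be the upper unitriangular group and $P_n=G_{n-1}U_n$ the mirabolic subgroup. We fix an unramified character $\theta$ of $F$, and put $\theta(u)=\theta(\sum u_{i,i+1})$ for $u\in N_n$. The module of $(N_n,\theta)$-coinvariants of a representation $\pi$ is written $\pi_\theta$, and $[w]$ is the class of $w\in\pi$. For a unit $x$ of the coefficient ring, $\pi[x]$ is the twist of $\pi$ by $x^{\val\circ\det}$. Thus $\pi\nu=\pi[q^{-1}]$, where $\nu=|\det|$. Products $\pi_1\times\pi_2$ and derivatives $\pi^{(k)}$ are normalised as in \cite{BZ}, while $\ind$ denotes unnormalised compact induction. Cuspidal and generic representations over a field are understood to be irreducible.

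Let $H_n$ be the centraliser of $\diag(1,-1,1,\dots)$. Its elements are written $h(g_1,g_2)$, where $g_1$ acts on the odd coordinates and $g_2$ on the even ones. For $C\subset G_n$ we put $C^\sigma=C\cap H_n$. Let $(e_i)$ be the standard basis of row vectors, and $V_n$ the span of the $e_i$ with $i\leq n$ and $i\equiv n \bmod 2$. We define $\omega_n:H_n\to R_0\XY^\times$ by
$$\omega_n(h(g_1,g_2))=(c_nX)^{\val\det g_1}\,(Y/c_nX)^{\val\det g_2},$$
where $c_n=q^{1/2}$ for $n$ even and $c_n=1$ for $n$ odd. If $\lambda_n(h)=|\det(h|V_n)|$, then on $H_{n-1}$
\begin{equation}\label{char}
\omega_n\lambda_n^{-1}=\omega_{n-1}\nu^{-1/2},\qquad \lambda_n\lambda_{n-1}=\nu.
\end{equation}

Let $W_F\supset I_F$ be the Weil and inertia groups, and $Fr$ a geometric Frobenius. For a Weil-Deligne representation $\phi$ with monodromy $\N$, we put
$$L(z,\phi)=\det(1-zFr\,|\,(\ker\N)^{I_F})^{-1},\qquad \LG(\phi)=L(X,\phi)L(Y,\wedge^2\phi).$$
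The Langlands parameter of a complex irreducible representation $\pi$ is denoted by $\phi(\pi)$.

\subsection{The Bump-Friedberg integrals}

For a module $E$, put $E((X,Y))=E[[X,Y]][1/XY]$. Let $\pi$ be a representation of $G_n$ over a ring $R$. For $w\in\pi$ and $\Phi\in\Sc(V_n)$, define
$$\Psi(w,\Phi)=\int_{N_n^\sigma\backslash H_n}[\pi(h)w]\,\Phi(e_nh)\,\omega_n(h)\,dh\ \in\ \pi_\theta((X,Y)).$$
Each coefficient of this series is a finite sum. Indeed, in the Iwasawa decomposition the torus element $\prod_k\diag(t_kI_k,I_{n-k})$ contributes only when all $\val(t_k)$ exceed a fixed bound, and $\omega_n(\diag(\w I_k,I_{n-k}))$ is a constant times $X^{k-2[k/2]}Y^{[k/2]}$. The integrals define an $R\XY$-linear map, functorial in $\pi$,
$$\Psi:\ M(\pi)=(\pi\otimes\Sc(V_n)\otimes\omega_n)_{H_n}\longrightarrow\pi_\theta((X,Y)).$$
We denote its image by $I(\pi)$.

When $\pi_\theta$ is free of rank one, we identify it with $R$. This property is preserved by extension of scalars, and by products (the geometric lemma of \cite{BZ}). For $R=\C$, $X=q^{-s-t-1/2}$ and $Y=q^{-2s}$, we recover the integrals of \cite{M15,M17}. We use the main result of \cite{M17} in the following form.

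\begin{thm}[Matringe]\label{input}
Let $\pi$ be a complex generic representation. The series $\Psi(w,\Phi)/\LG(\phi(\pi))$ belong to $\C\XY$, and have no common irreducible factor.
\end{thm}

\begin{df}
Suppose that $R_0\subset R\subset\C$, and let $\Pi$ be a representation of $G_n$ over $R$. Its Galois module $\LL(\Pi)$ is the set of $z\in\Pi_\theta((X,Y))$ such that
$$\alpha(z)\in\LG(\phi(\pi))\,\C\XY$$
for every complex generic representation $\pi$ and every $R[G_n]$-linear map $\alpha:\Pi\to\pi$. Here $\alpha$ acts on coefficients through $\Pi_\theta\to\pi_\theta\simeq\C$.
\end{df}

Theorem \ref{input} gives $I(\Pi)\subset\LL(\Pi)$.

Put $\tilde\pi(g)=\pi({}^tg^{-1})$, and let $\iota$ be the automorphism $(X,Y)\mapsto(1/qX,1/qY)$ of $R\XY$. Let $\widehat\Phi$ be the Fourier transform of $\Phi$ on $V_n$. Since $\iota\circ\omega_n=\omega_n^{-1}\lambda_n$, the map $w\otimes\Phi\mapsto w\otimes\widehat\Phi$ induces an $\iota$-semilinear bijection
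\begin{equation}\label{fourier}
M(\pi)\longrightarrow M(\tilde\pi).
\end{equation}

\subsection{Restriction of Whittaker functions and derivatives}

Suppose that $\pi_\theta=R$, so that $\pi$ has Whittaker functions $W(g)=[\pi(g)w]$. Let $\K_n(\pi)$ be the span of the functions $W(g)\Phi(e_ng)$, for $\Phi\in\Sc(F^n)$. For $k<n$, let $\K_k(\pi)$ be the space of functions $\nu^{(k-n)/2}W|_{G_k}$. Let $\K_k^0(\pi)\subset\K_k(\pi)$ consist of the functions that vanish when $e_kg$ is small. Finally, let $I_k(\pi)$ be the $R\XY$-span of the integrals $\int_{N_k^\sigma\backslash H_k}\kappa\,\omega_k$, for $\kappa\in\K_k(\pi)$. Thus $I_n(\pi)=I(\pi)$ and $I_0(\pi)=R\XY$.

The next lemma is classical over $\C$ (\cite[\S9]{JPS}, \cite{CP}).

\begin{LM}\label{restr}
Let $1\leq k\leq n$.
\begin{enumerate}
\item The integrals of the elements of $\K_k^0(\pi)$ span $I_{k-1}(\pi)$.
\item If $k<n$, then $\K_k(\pi)/\K_k^0(\pi)$ is a quotient of $\pi^{(n-k)}$.
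\item If $\pi=\pi_1\times\pi_2$, where $(\pi_i)_\theta=R$ and $\pi_2$ is a representation of $G_k$, then $\K_k(\pi_2)\subset\K_k(\pi)$.
\end{enumerate}
In particular $1\in I(\pi)$ and $I(\pi_2)\subset I(\pi_1\times\pi_2)$.
\end{LM}

\begin{proof}
For $k<n$, the element of $U_{k+1}$ with column $y$ acts on $\K_k$ by multiplication by $\theta(e_kgy)$, and $U_{k+2}\cdots U_n$ acts by $\theta$. This gives 2. It also shows that the elements of $\K_k$ vanish when $e_kg$ is large, and that $\K_k$ is stable under multiplication by $\Phi(e_kg)$ for $\Phi\in\Sc(F^k)$. Both facts are clear for $k=n$.

Now integrate along the fibres of $h\mapsto e_kh\in V_k-\{0\}$. By (\ref{char}), the fibre over $e_k$ contributes $\int_{N_{k-1}^\sigma\backslash H_{k-1}}\kappa\,\nu^{-1/2}\omega_{k-1}$, and these integrals span $I_{k-1}$. For $\kappa\in\K_k^0$, the integral over $V_k-\{0\}$ is a finite sum of such contributions for translates of $\kappa$. Conversely, multiplying any $\kappa$ by the characteristic function of a small neighbourhood of $e_k$ leaves only the contribution of $e_k$, up to a power of $p$. This gives 1.

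For 3, take $f\in\pi$ supported on the open cell, with
$$f\left(\begin{pmatrix}&I_{n-k}\\ I_k&\end{pmatrix}\begin{pmatrix}I_k&x\\ &I_{n-k}\end{pmatrix}\right)=\varphi(x)\,w_1\otimes w_2,\qquad [w_1]=1.$$
Its Whittaker function at $g\in G_k$ is $\nu(g)^{(n-k)/2}[\pi_2(g)w_2]\int\varphi(x)\theta(-e_kgx^{1})dx$, where $x^{1}$ is the first column of $x$. The last integral is an arbitrary Schwartz function of $e_kg$.
\end{proof}

\section{The module of integrals of a projective representation}\label{structure}

\subsection{Unfolding}

\begin{prop}\label{inj}
Let $\Pi$ be a finitely generated projective representation of $G_n$ over a ring $R$, and let $E$ be any $R$-module. Then $\Psi$ is injective on $M(\Pi\otimes_RE)$.
\end{prop}

\begin{proof}
The representation $\Pi$ is a direct summand of a finite sum of copies of $C_c^\infty(G_n,R)$. So it suffices to treat $C_c^\infty(G_n,E)$, with $G_n$ acting by left translation. The map
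$$f\otimes\Phi\longmapsto\varphi(g,v)=\int_{H_n}f(h^{-1}g)\Phi(vh)\omega_n(h)\,dh$$
identifies $M(C_c^\infty(G_n,E))$ with $\ind_{H_n}^{G_n}(E\otimes\Sc(V_n)\otimes\omega_n)$. The class $[f]$ identifies with the function $g\mapsto\int_{N_n}f(ug)\theta(u)du$. The value at $g$ of $\Psi(\varphi)$ is then
\begin{equation}\label{unf}
\int_{N_n^\sigma\backslash N_n}\varphi(ug,e_n)\theta(u)\,du.
\end{equation}
The integrand has compact support, because orbits of unipotent groups in affine varieties are closed.

For $y\in V_{k-1}$, let $u_k(y)\in U_k$ have column ${}^ty$. Put $\varphi_n=\varphi$, and define for $v\in V_{k-1}$
\begin{equation}\label{step}
\varphi_{k-1}(g,v)=\int_{V_{k-1}}\varphi_k(u_k(y)g,e_k)\,\theta(v\,{}^ty)\,dy.
\end{equation}
The products $u_n(y_n)\cdots u_2(y_2)$ parametrise $N_n^\sigma\backslash N_n$. Hence each integrand in (\ref{step}) is a Schwartz function of $y$, and $\varphi_0(g,0)$ equals (\ref{unf}). By (\ref{char}),
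\begin{equation}\label{equiv}
\varphi_k(hg,vh^{-1})=(\omega_k\nu^{(n-k)/2})(h)\,\varphi_k(g,v)\qquad(h\in H_k).
\end{equation}
Suppose that $\varphi_{k-1}=0$. Fourier inversion gives $\varphi_k(\cdot,e_k)=0$, and (\ref{equiv}) gives $\varphi_k(\cdot,v)=0$ for all $v\neq0$. As $\varphi_k$ is locally constant in $v$, it vanishes. Thus $\varphi_0=0$ implies $\varphi=0$.
\end{proof}

\begin{prop}\label{filt}
Let $\Pi$ be a projective complex representation of $G_n$. Then $M(\Pi)$ has a functorial filtration $0=M_{-1}\subset M_0\subset\dots\subset M_n=M(\Pi)$ such that
$$M_k/M_{k-1}\simeq(\Pi^{(n-k)}\otimes\omega_k)_{H_k},\qquad \Psi(M_0)=\Pi_\theta\XY.$$
\end{prop}

\begin{proof}
We use complex coefficients. Put $N^{(k)}=U_{k+1}\cdots U_n$ and $S_k=H_kN^{(k)}$. Let $\Omega_k$ be the representation $\Sc(V_k)\otimes\omega_k\nu^{(n-k)/2}$ of $H_k$, extended to $S_k$ by letting $u\in N^{(k)}$ act by multiplication by
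$$v\longmapsto\theta\Big(-\sum_{i\leq k}v_iu_{i,k+1}-\sum_{i>k}u_{i,i+1}\Big).$$
Put $\mathcal F_k=\ind_{S_k}^{G_n}\Omega_k$.

For $k\geq1$, the subrepresentation of $\Omega_k$ of functions vanishing at $0$ is compactly induced from the fibre at $e_k$, which is a character of $P_k^\sigma N^{(k)}$. The representation of $S_{k-1}$ compactly induced from the same character is isomorphic to $\Omega_{k-1}$, by the Fourier transform (\ref{step}). We thus have exact sequences
$$0\to\mathcal F_{k-1}\to\mathcal F_k\to\ind_{S_k}^{G_n}(\text{fibre of }\Omega_k\text{ at }0)\to0.$$
The functor $(\Pi\otimes-)_{G_n}$ is exact, and it sends $\ind_S^{G_n}\Omega$ to $(\Pi\otimes\Omega\,\delta_S^{-1})_S$, where $\delta_S=|\det\mathrm{Ad}|$. So it sends $\mathcal F_n$ to $M(\Pi)$. As $\delta_{S_k}=\nu^{n-k}$ on $H_k$, the quotients are as stated. The last assertion holds because (\ref{unf}) is the identity on $\mathcal F_0$.
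\end{proof}

\subsection{The universal families and their functional equation}\label{families}

Let $\rho_i$ be a complex cuspidal representation of $G_{n_i}$, for $1\leq i\leq t$. Put
$$A=\C[x_1^{\pm1},\dots,x_t^{\pm1}],\qquad B=A\XY,\qquad \Pi=\rho_1[x_1]\times\dots\times\rho_t[x_t].$$
Then $\Pi_\theta=A$. By Bernstein \cite{Be}, these representations are finitely generated and projective over $\C[G_n]$, and they generate the category of complex representations. We write $\Pi_u$ for the specialisation at $u\in(\C^\times)^t$.

Let $\phi_i=\phi(\rho_i)$, let $\rho_0$ and $\phi_0$ be trivial characters, and put $x_0=X/Y$. An \emph{edge} is an unordered pair $e=ij$ with $0\leq i,j\leq t$ and $e\neq00$. We put $\phi_{ij}=\phi_i\otimes\phi_j$ for $i\neq j$, $\phi_{ii}=\wedge^2\phi_i$, and
$$z_{ij}=x_ix_jY,\quad a_e=L(z_e,\phi_e)^{-1},\quad b_e=L(qz_e,\phi_e)^{-1},\quad a=\prod_ea_e,\quad b=\prod_eb_e.$$

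Let $f_i$ be the number of $z\in\C^\times$ with $\rho_i[z]\simeq\rho_i$. The polynomial $L(z,\phi_i\otimes\phi_j)^{-1}$ is $1$ or of the form $1-cz^{f_i}$, and its roots are the $z$ such that $\rho_i[z]\simeq\rho_j^\vee$. The polynomial $L(z,\wedge^2\phi_i)^{-1}$ divides $L(z,\phi_i\otimes\phi_i)^{-1}$, and its set of roots is stable under squares of $f_i$-th roots of unity. So it is $1$ or of the form $1-cz^d$, with $d\in\{f_i,f_i/2\}$. Note that $a_{0i}=1$ unless $\rho_i$ is an unramified character of $G_1$, and that $a_{ii}=1$ if $n_i=1$.

A \emph{chain} is a sequence $i_1<\dots<i_r$ of positive indices with $\rho_{i_{j+1}}\simeq\rho_{i_j}\nu$ for all $j$.

\begin{LM}\label{upper}
Fix a partition of $\{1,\dots,t\}$ into chains. Let $A'$ be the quotient of $A$ that identifies the $x_i$ in each chain. Let $\phi'$ be $\bigoplus_{i\geq1}\phi_i[x_i]$ over $A'$, with the monodromy that maps each term of a chain isomorphically to the next one. Then the image of $\LL(\Pi)$ in $A'((X,Y))$ lies in $\LG(\phi')A'\XY$.
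\end{LM}

\begin{proof}
Let $z\in\LL(\Pi)$. A complex torus is not a countable union of proper subvarieties. So there is a point $u$ of $\mathrm{Spec}\,A'$ at which no nonzero coefficient of $z/\LG(\phi')\in A'((X,Y))$ vanishes, and at which different chains lie on different cuspidal lines. By \cite{Z}, the product of the discrete series attached to the chains is a generic quotient of $\Pi_u$, and its parameter is $\phi'_u$. Hence $z/\LG(\phi')$ specialises at $u$ to a Laurent polynomial, and it has finitely many nonzero coefficients.
\end{proof}

Taking chains of length one, we get $a\LL(\Pi)\subset B$. Hence
$$J=a\,I(\Pi)$$
is an ideal of $B$. It contains $a$, and it is isomorphic to $M(\Pi)$ by Proposition \ref{inj}. Let $\tilde a$, $\tilde J$ and $\tilde\Psi$ be the corresponding objects for $\tilde\Pi\simeq\rho_t^\vee[x_t^{-1}]\times\dots\times\rho_1^\vee[x_1^{-1}]$. Up to a unit, $\iota(\tilde a_e)=b_e$.

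\begin{prop}\label{fe}
There is $\varepsilon\in B^\times$ such that $\iota(\tilde a\,\tilde\Psi(w,\widehat\Phi))=\varepsilon\,a\,\Psi(w,\Phi)$ for all $w$ and $\Phi$. In particular $\iota(\tilde J)=J$, and $b\in J$.
\end{prop}

\begin{proof}
The bijection (\ref{fourier}) gives a $B$-linear isomorphism $J\to\iota(\tilde J)$, which is multiplication by some $\varepsilon$ in the fraction field of $B$. A common irreducible factor of the elements of $J$ would divide $a$, so it would have the form $1-cz_e$. Specialising at a point where $\Pi_u$ is irreducible would then contradict Theorem \ref{input}. The same applies to $\tilde J$. As $B$ is factorial, $\varepsilon$ is a unit.
\end{proof}

Let $J_{\hat m}$ be the ideal attached to the product in which the $m$-th factor is omitted. Lemma \ref{restr}, applied to $\Pi$ and to $\tilde\Pi$, gives
\begin{equation}\label{peel}
\Big(\prod_{e\ni1}a_e\Big)J_{\hat1}\subset J,\qquad \Big(\prod_{e\ni t}b_e\Big)J_{\hat t}\subset J.
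\end{equation}

\subsection{The contribution of the orbits}

A \emph{configuration} $c$ consists of a subset $S\subset\{1,\dots,t\}$, an involution $\tau$ of $S$, and a sign $\e_i=\pm1$ for each fixed point $i$ of $\tau$ with $n_i=1$, such that $\sum\e_i\in\{0,1\}$. We call these fixed points \emph{signed}, and put $l_i=\sum_{j<i}\e_j$. Let $\mathfrak a_c\subset B$ be the ideal with one generator for each orbit of $\tau$, namely
\begin{equation}\label{gens}
a_{i\tau(i)}\ \ (i\text{ not signed}),\qquad \rho_i(\w)x_iX-q^{l_i}\ \ (\e_i=1),\qquad \rho_i(\w)x_iY/X-q^{1-l_i}\ \ (\e_i=-1).
\end{equation}
These generators are polynomials in independent monomials. So they form a regular sequence when $\mathfrak a_c\neq B$.

\begin{prop}\label{pieces}
The $B$-module $J$ has a finite filtration whose quotients are of the form $B/\mathfrak a_c$.
\end{prop}

\begin{proof}
Suppose first that $t=1$ and $n>1$. Then $a=a_{11}$ and $b=b_{11}$ are comaximal, so $J=B$. Propositions \ref{inj} and \ref{filt} give
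\begin{equation}\label{cusp}
(\rho_1[x_1]\otimes\omega_n)_{H_n}\simeq a^{-1}B/B\simeq B/(a_{11}).
\end{equation}

In general, $\Pi^{(n-k)}$ is filtered by the subproducts $\Pi_S$, with scalars extended to $A$, for the sets $S$ with $\sum_{i\in S}n_i=k$. These are projective, so the filtration splits over $\C[G_k]$. By Proposition \ref{filt}, it is enough to filter $(\Pi_S\otimes\omega_k)_{H_k}$.

Let $\Pi_S$ be induced from the representation $\Sigma=\bigotimes_{i\in S}\rho_i[x_i]$ of the Levi subgroup of the parabolic $P$. Our module is $(\Sigma\,\delta_P^{-1/2}\otimes\ind_{H_k}^{G_k}\omega_k)_P$. As $\Sigma$ is projective, this expression is exact in the second factor. The double cosets $P\backslash G_k/H_k$ therefore filter our module, and the quotients are the coinvariants of the stabilisers.

The double cosets, their stabilisers and their modulus characters are computed in \cite[\S\S3.1--3.3]{M15}. As $\Sigma$ is cuspidal, the result is the following. A double coset that contributes is given by an involution $\tau$ of $S$ and by decompositions $n_i=n_i^++n_i^-$ at its fixed points. The integers $\e_i=n_i^+-n_i^-$ have sum $0$ if $k$ is even and $1$ if $k$ is odd. The contribution is the module of coinvariants of $\Sigma\otimes\omega_k\mu^{-1}$ under
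$$\prod_{i<\tau(i)}G_{n_i}\times\prod_{i=\tau(i)}(G_{n_i^+}\times G_{n_i^-}).$$
Here $G_{n_i}$ is embedded diagonally, and $\omega_k$ restricts to $Y^{\val\circ\det}$ on it. The groups $G_{n_i^+}$ and $G_{n_i^-}$ are conjugated into the first and second factor of $H_k$. The character $\mu$ is trivial on the first product. On the $i$-th factor of the second, it is $|\det g^+/\det g^-|$ raised to the power $\frac12(\sum_{j>i}\e_j-\sum_{j<i}\e_j)$.

The contribution is thus a tensor product over $B$, indexed by the orbits of $\tau$. By Schur's lemma, an orbit $\{i,j\}$ with $i\neq j$ gives $B/(a_{ij})$; there is no multiplicity because a power of $z_{ij}$ acts by a scalar, through the centre. At a fixed point $i$, the character $\omega_k\mu^{-1}$ is
$$(g^+,g^-)\longmapsto X_i^{\val\det g^+}(Y/X_i)^{\val\det g^-},\qquad X_i=q^{(1-\e_i)/2-l_i}X.$$
If $n_i=1$, this gives the last two generators in (\ref{gens}). If $\e_i=0$, we get $B/(a_{ii})$ by (\ref{cusp}), since $a_{ii}$ does not involve $X$. If $n_i>1$ and $\e_i\neq0$, then $\rho_i$ is not distinguished by $G_{n_i^+}\times G_{n_i^-}$ for any character (\cite{M14}, as recalled at the start of \cite[\S3]{M15}). All fibres of the contribution at maximal ideals then vanish. Being a subquotient of $J$, it is finitely generated, so it is zero.
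\end{proof}

Apply the proposition to $\tilde\Pi$ and use $J=\iota(\tilde J)$. This gives a second filtration of $J$, with quotients $B/\mathfrak b_c$, where $\mathfrak b_c$ is generated by
\begin{equation}\label{gens'}
b_{i\tau(i)}\ \ (i\text{ not signed}),\qquad \rho_i(\w)x_iX-q^{-1-l'_i}\ \ (\e_i=1),\qquad \rho_i(\w)x_iY/X-q^{l'_i-1}\ \ (\e_i=-1),
\end{equation}
with $l'_i=\sum_{j>i}\e_j$.

\section{The equality of the module of integrals and the Galois module}\label{equality}

Until Theorem \ref{wheelthm}, $\Pi$ is the family of Section \ref{families}. Rescaling the $x_i$, we assume that the $\rho_i$ are unitary.

\begin{df}
A wheel is a minimal prime ideal over $(a_{ik},b_{jk})$, for some $1\leq i<j\leq t$ and $0\leq k\leq t$. We denote by $\mathcal J$ the intersection of all wheels, with $\mathcal J=B$ if there is none.
\end{df}

We write monomials additively, in the $\Q$-vector space with basis $\xi_0,\dots,\xi_t$, where $\xi_i$ stands for $x_iY^{1/2}$. Thus $z_{ij}$ corresponds to $\zeta_{ij}=\xi_i+\xi_j$, and $x_iY/X$ to $\xi_i-\xi_0$. Given a prime $\p$ of $B$, let $\Xi$ be the span of the monomials that are constant on $V(\p)$. Then $\dim\Xi\leq\mathrm{ht}\,\p$. Let $r:\Xi\to\mathbb R$ be the linear form given by $\log_q$ of the absolute value of these constants. If $a_e\in\p$, then $\zeta_e\in\Xi$ and $r(\zeta_e)=0$. If $b_e\in\p$, then $\zeta_e\in\Xi$ and $r(\zeta_e)=-1$.

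Each $\zeta_e$ has coordinate sum $2$, so two different ones are linearly independent. In particular, a prime containing $a$ and $b$ has height at least two.

\subsection{Primes of height two}

Let $i,j\geq1$. We say that $(i,j)$ is \emph{linked} at a point if $\rho_j[x_j]\simeq\rho_i[x_i]\nu$ at that point. Two cuspidal factors that are not linked in either order commute \cite{Z}.

\begin{LM}\label{ht2}
Let $\p$ be a prime of height two containing $a_e$ and $b_{e'}$. Then $\p$ contains no other factor $a_{e''}$ or $b_{e''}$. A pair $(i,j)$ with $i\neq j$ is linked at a general point of $V(\p)$ if and only if $e=ik$ and $e'=jk$ for some $k$. There is at most one such pair.
\end{LM}

\begin{proof}
The vectors $\zeta_e$ and $\zeta_{e'}$ form a basis of $\Xi$. So an element of $\Xi$ is determined by its coordinate sum and its image under $r$. This proves the first assertion. If $(i,j)$ is linked along $V(\p)$, then $\xi_i-\xi_j\in\Xi$ and $r(\xi_i-\xi_j)=1$. Hence $\xi_i-\xi_j=\zeta_e-\zeta_{e'}$, which determines $(i,j)$ and gives the form of $e$ and $e'$. Conversely, where $a_{ik}$ and $b_{jk}$ vanish, both $\rho_i[x_i]$ and $\rho_j[qx_j]$ are dual to $\rho_k[x_kY]$.
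\end{proof}

\begin{prop}\label{nec}
We have $a\LL(\Pi)\subset\mathcal J$.
\end{prop}

\begin{proof}
Let $(u,X_0,Y_0)$ be a general point of a wheel over $(a_{ik},b_{jk})$. The only linked pair is $(i,j)$, and $i<j$. So $\Pi_u$ has a generic quotient $\pi$, the product of the discrete series quotient of $\rho_i[u_i]\times\rho_j[u_j]$ with the other factors. The monodromy $\N$ of $\phi(\pi)$ maps $\phi_i[u_i]$ isomorphically onto $\phi_j[u_j]$.

Consider $\bigoplus_e\phi_e[z_e]$ at our point. By Lemma \ref{ht2}, its $W_F$-invariants form a line in the summand $ik$, and its $\nu$-eigenvectors form a line in the summand $jk$. The map induced by $\N$ between these two summands is injective or surjective, so it is nonzero on the first line. Hence $\LG(\phi(\pi))$ is regular at $(X_0,Y_0)$. So is the specialisation at $u$ of any $z\in\LL(\Pi)$. As $a$ vanishes at our point, so does $az$.
\end{proof}

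\begin{prop}\label{ass2}
If $\p$ is an associated prime of $B/J$ of height two, then $\p$ is a wheel and $J_\p=\p B_\p$.
\end{prop}

\begin{proof}
As $a,b\in J$, the prime $\p$ contains some $a_e$ and some $b_{e'}$. These have simple roots, so Lemma \ref{ht2} shows that $a$ and $b$ generate $\p B_\p$. Hence $J_\p=\p B_\p$.

Suppose that $\p$ is not a wheel, and let $(u,X_0,Y_0)$ be a general point of $V(\p)$. We claim that some $m\geq1$ satisfies one of the following conditions.
\begin{enumerate}
\item[(i)] $m\in e'$, $m\notin e$, and the $m$-th factor can be moved to the front without changing $\Pi_u$.
\item[(ii)] $m\in e$, $m\notin e'$, and the $m$-th factor can be moved to the end without changing $\Pi_u$.
\end{enumerate}
If no pair is linked, all factors commute. The claim could then fail only for $\{e,e'\}=\{0i,ii\}$, which would require both $n_i=1$ and $n_i>1$. If $(i,j)$ is linked, then $e=ik$ and $e'=jk$, and $j<i$ because $\p$ is not a wheel. In that case $m=j$ satisfies (i) if $k\neq j$, and $m=i$ satisfies (ii) if $k=j$.

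In case (i), (\ref{peel}) and Proposition \ref{fe} show that the ideal of the reordered family contains $\prod_{e''\ni m}a_{e''}\prod_{e''\not\ni m}b_{e''}$. In case (ii), it contains $\prod_{e''\ni m}b_{e''}\prod_{e''\not\ni m}a_{e''}$. By Lemma \ref{ht2}, this element does not vanish at $(u,X_0,Y_0)$. But the specialisation of $J$ at $u$ is $a(u)I(\Pi_u)$, which the reordering does not change. This contradicts $J\subset\p$.
\end{proof}

\subsection{Primes of larger height}

We first observe that if $i,j\geq1$ are adjacent and $\xi_i-\xi_j\notin\Xi$, then exchanging the $i$-th and $j$-th factors does not change $J_\p$. Indeed, the standard intertwining operator becomes an isomorphism after inverting a nonzero polynomial in $x_i/x_j$, and such a polynomial is not in $\p$.

\begin{prop}\label{ass3}
If $\p$ is an associated prime of $B/J$ of height $h\geq3$, then $\mathcal J\subset J_\p$.
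\end{prop}

\begin{proof}
The exact sequence $0\to J\to B\to B/J\to0$ shows that $J_\p$ has depth one. So each of our two filtrations has a quotient that is nonzero at $\p$ and has depth at most one there.

For a configuration $c$, let $\Lambda_c$ be the space with the following basis: $\xi_i+\xi_j$ for each orbit $\{i,j\}$ with two elements, $\xi_i$ for each unsigned fixed point, and $\xi_i+\e_i\xi_0$ for each signed point. If $\mathfrak a_c\subset\p$, then $\Lambda_c\subset\Xi$ and $(B/\mathfrak a_c)_\p$ has depth $h-\dim\Lambda_c$. The same holds for $\mathfrak b_c$. Hence there are configurations $c$ and $c'$ with
\begin{equation}\label{big}
\mathfrak a_c\subset\p,\qquad \mathfrak b_{c'}\subset\p,\qquad \dim\Lambda_c\geq h-1,\qquad \dim\Lambda_{c'}\geq h-1.
\end{equation}

\emph{Step 1: $\xi_0\notin\Xi$.} Suppose that $\xi_0\in\Xi$. It lies in neither $\Lambda_c$ nor $\Lambda_{c'}$, so $\Xi=\Lambda_c\oplus\Q\xi_0=\Lambda_{c'}\oplus\Q\xi_0$. Hence $c$ and $c'$ have the same nonempty underlying set $S$. They also have the same sum of signs $\e$, which is the parity of $\sum_{i\in S}n_i$.

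We compute $r(\sum_{i\in S}\xi_i+\e\xi_0)$ in two ways. For a signed point $i$, the exponent $l_i$ or $1-l_i$ in (\ref{gens}) equals $\binom{l_i+\e_i}{2}-\binom{l_i}{2}$. These exponents add up to $\binom{\e}{2}=0$, so $c$ gives the value $0$. The same telescoping applies to (\ref{gens'}). It leaves $-1$ for each pair, $-1/2$ for each unsigned fixed point, and $-1$ for each sign $+$. So $c'$ gives a negative value, a contradiction.\\

\emph{Step 2: $c$ and $c'$ can be chosen with at most one sign $+$ each.} Let $Q$ be the set of $i\geq1$ with $\xi_i+\xi_0\in\Xi$. Points with sign $+$ lie in $Q$. Points with sign $-$ do not, by Step 1. If $i\in Q$ and $j\notin Q$, then $\xi_i-\xi_j\notin\Xi$. So we may obtain $c$ from an ordering of the factors in which $Q$ comes first, and $c'$ from one in which $Q$ comes last. Then $r(\xi_i+\xi_0)\geq0$ for each point $i$ with sign $+$ in $c$, and $r(\xi_i+\xi_0)\leq-1$ for each point with sign $+$ in $c'$.

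Suppose that $i\neq j$ both have sign $+$ in $c$. Then neither is signed in $c'$. As $n_i=n_j=1$, neither is a fixed point in $c'$. They are not exchanged in $c'$, since $\xi_i+\xi_j\in\Xi$ would contradict Step 1. Therefore $\xi_i+\xi_0$ and $\xi_j+\xi_0$ are linearly independent modulo $\Lambda_{c'}$, which contradicts (\ref{big}). The same argument applies with $c$ and $c'$ interchanged.\\

\emph{Step 3: the form of $\p$.} The sequence of signs of $c$ is now empty, $(+)$ or $(+,-)$. In the last two cases, the generators (\ref{gens}) at the signed points generate an ideal containing $a_{0i}$, respectively $a_{0i}$ and $a_{ij}$. Here we use that the $\rho_i$ at signed points are unramified: otherwise the corresponding coinvariants vanish in the proof of Proposition \ref{pieces}, and $c$ does not occur in the filtration.

Thus $\Lambda_c$ has a basis formed by the $\zeta_e$ for $e$ in a set $\mathcal E$ of pairwise disjoint edges not containing $0$, together with $\delta\in\{0,1\}$ vectors $\zeta_{0i}$. All the corresponding $a_e$ lie in $\p$. Likewise $c'$ gives $\mathcal E'$ and $\delta'$, and the corresponding $b_e$ lie in $\p$.

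The spans of $\mathcal E$ and $\mathcal E'$ meet in $0$. Indeed, the support $T$ of a common vector is a union of edges of $\mathcal E$, and also a union of edges of $\mathcal E'$. So $r(\sum_{i\in T}\xi_i)$ equals both $0$ and $-|T|/2$, and $T$ is empty. It follows from (\ref{big}) that
$$h\ \geq\ |\mathcal E|+|\mathcal E'|+\max(\delta,\delta')\ \geq\ 2(h-1)-\min(\delta,\delta').$$
Hence $h=3$, $\delta=\delta'=1$, $\mathcal E=\{e\}$ and $\mathcal E'=\{e'\}$. So $\p$ contains $a_e$, $b_{e'}$, $a_{0i}$ and $b_{0j}$ for some $i$ and $j$, and $\zeta_e,\zeta_{e'},\zeta_{0i}$ form a basis of $\Xi$. The vector $\xi_i-\xi_j\in\Xi$ does not involve $\xi_0$, has coordinate sum $0$, and has image $1$ under $r$. It therefore equals $\zeta_e-\zeta_{e'}$, and $e=ik$, $e'=jk$ for some $k\geq1$.

Since $n_i=n_j=1$, the indices $i,j,k$ are distinct. The representations $\rho_i,\rho_j,\rho_k$ are unramified characters, which we may take trivial. Then
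$$\p=(1-x_iX,\ 1-qx_jX,\ 1-x_ix_kY).$$

\emph{Step 4: conclusion.} All other factors can be moved to the front without changing $J_\p$. We apply Lemma \ref{restr} to the spherical vector of the remaining principal series of $G_3$. By the Casselman-Shalika formula \cite{CS} and the unramified computation of \cite{BF}, its integral against the characteristic function of the standard lattice is a nonzero constant times
$$\prod_{m<m'}(1-q^{-1}x_m/x_{m'})\cdot\prod_m(1-x_mX)^{-1}\prod_{m<m'}(1-x_mx_{m'}Y)^{-1},$$
where $m,m'\in\{i,j,k\}$. So the first of these products lies in $J_\p$. If $j<i$, it is a unit of $B_\p$, which is impossible. Hence $i<j$, and $x_i-qx_j\in J_\p$. Moreover $a\in J$ equals $a_{0i}a_{ik}$ up to a unit of $B_\p$. Thus $J_\p$ contains
$$(x_i-qx_j,\ a_{0i}a_{ik})=(a_{0i},b_{0j})\cap(a_{ik},b_{jk}),$$
which is an intersection of two wheels.
\end{proof}

\subsection{The equality for projective representations}

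\begin{thm}\label{wheelthm}
For $\Pi=\rho_1[x_1]\times\dots\times\rho_t[x_t]$, we have $I(\Pi)=\LL(\Pi)=a^{-1}\mathcal J$.
\end{thm}

\begin{proof}
Every associated prime $\p$ of $B/J$ has height at least two, so $\mathcal J\subset J_\p$ by Propositions \ref{ass2} and \ref{ass3}. Hence $\mathcal J\subset J$. With Proposition \ref{nec}, we get $\mathcal J\subset aI(\Pi)\subset a\LL(\Pi)\subset\mathcal J$.
\end{proof}

For example, the unramified principal series of $G_2$ gives $J=(1-x_1X,\,1-qx_2X)$. So the module of integrals of a family need not be principal, and it is not determined by its gcd.

\begin{thm}\label{main}
Let $R$ be a subring of $\C$ containing $\Z[q^{-1/2},\mu_{p^\infty}]$, and let $\Pi$ be a finitely generated projective representation of $G_n$ over $R$. Then $\Psi$ is an isomorphism from $M(\Pi)$ onto $\LL(\Pi)$. In particular
$$I(\Pi)=\LL(\Pi).$$
\end{thm}

\begin{proof}
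Injectivity is Proposition \ref{inj}. Both $I$ and $\LL$ are additive subfunctors of $\Pi\mapsto\Pi_\theta((X,Y))$. If $R=\C$, then $\Pi$ is a direct summand of a finite sum of universal families, so Theorem \ref{wheelthm} gives the result.

In general, let $z\in\LL(\Pi)$. Its image in $(\Pi\otimes_R\C)_\theta((X,Y))$ lies in $\LL(\Pi\otimes_R\C)$, so it equals $\Psi(m)$ for some $m\in M(\Pi\otimes_R\C)$. Consider the exact sequence
$$M(\Pi)\to M(\Pi\otimes_R\C)\to M(\Pi\otimes_R\C/R)\to0.$$
The image of $m$ in the last term is killed by $\Psi$. It is therefore zero, by Proposition \ref{inj} with $E=\C/R$. Thus $m$ comes from some $m_0\in M(\Pi)$, and $z-\Psi(m_0)$ vanishes after extending scalars to $\C$. But $\Pi_\theta$ is a direct summand of a finite sum of copies of $\ind_{N_n}^{G_n}\theta^{-1}$, a space of $R$-valued functions. So it injects into $\Pi_\theta\otimes_R\C$, and $z=\Psi(m_0)$.
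\end{proof}

Any finitely generated representation $\pi$ over $R$ is a quotient of such a $\Pi$, and $I(\pi)$ is then the image of $\LL(\Pi)$.

Now let $\ell\neq p$, and embed $R=W(\Fl)[q^{1/2}]$ in $\C$. Let $\mathfrak Z$ be the centre of a block of the category of representations of $G_n$ over $R$, and let $\mathcal W$ be the component of $\ind_{N_n}^{G_n}\theta$ in this block. Helm \cite{H} proved that $\mathcal W$ is finitely generated and projective, and that $\mathcal W_\theta$ is free of rank one over $\mathfrak Z$. This is the universal Whittaker model that underlies the local Langlands correspondence in families \cite{HM}.

\begin{cor}
A series $z\in\mathfrak Z((X,Y))$ belongs to $I(\mathcal W)$ if and only if $z(\pi)/\LG(\phi(\pi))$ is a Laurent polynomial for every complex generic representation $\pi$ in the block.
\end{cor}

\begin{proof}
A complex generic representation $\pi$ receives a nonzero map from $\mathcal W$ exactly when it lies in the block. Such a map commutes with $\mathfrak Z$. So it induces on $\mathcal W_\theta=\mathfrak Z$ a nonzero multiple of the character $z\mapsto z(\pi)$ by which $\mathfrak Z$ acts on $\pi$. Now apply Theorem \ref{main}.
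\end{proof}

\section{The $L$-factor modulo $\ell$}\label{modular}

\subsection{Reminder on modular cuspidal representations}

Let $(R,\kk)$ be either $(\C,\C)$, or $(\Zl,\Fl)$ with $\ell\neq p$ and $\overline\Q_\ell$ identified with $\C$. A bar denotes reduction from $R$ to $\kk$. We use the following facts from \cite{V1,MS,V2}.
\begin{enumerate}
\item[(a)] Every cuspidal representation $\bar\rho$ over $\kk$ is the reduction of a lattice in a cuspidal representation $\rho$ over $\C$, whose module of $\theta$-coinvariants is free of rank one. If $f$ is the number of $z$ with $\rho[z]\simeq\rho$, then $\bar\rho[z]\simeq\bar\rho$ if and only if $z^f=1$.
\item[(b)] Over an algebraically closed field of characteristic different from $p$, a product of cuspidal representations in which no factor is the twist of another by $\nu$ is irreducible, and does not depend on the order of the factors.
\item[(c)] We call $\bar\rho$ \emph{banal} if $\bar\rho\nu\not\simeq\bar\rho$, that is, if $q^f\neq1$ in $\kk$. In this case $\kk$ does not have characteristic $2$, and $\bar\rho$ is supercuspidal. The reduction of $\phi(\rho)$ is then irreducible, and it determines and is determined by $\bar\rho$.
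\end{enumerate}

A representation of Whittaker type over $\kk$ is a product of generic representations. It is a quotient of a product of cuspidal representations, and the two have the same Whittaker functions. So it is enough to compute $I(\pi)$ for
$$\pi=\bar\rho_1\times\dots\times\bar\rho_t,$$
with the $\bar\rho_i$ cuspidal and in an arbitrary order.

Choose lifts $\rho_i$ with lattices as in (a). They define a form $\Pi_R$ of $\Pi$ over $R[x_1^{\pm1},\dots,x_t^{\pm1}]$. Let $B_R\subset B$ be the subring of Laurent polynomials with coefficients in $R$. Then $aI(\Pi_R)\subset B_R$. Since $1\in I(\Pi_R)$ and $1\in I(\tilde\Pi_R)$, both $\varepsilon$ and $\varepsilon^{-1}$ lie in $B_R$. So Proposition \ref{fe} and (\ref{peel}) hold over $R$, and hence after reduction.

\begin{LM}\label{banal}
Suppose that all $\bar\rho_i$ are banal. Then $\Pi_R$ is finitely generated and projective over $R[G_n]$. Moreover, for $\phi_e$, $\phi_i\otimes\phi_j$ and $\phi_i^\vee\otimes\phi_j$, taking $I_F$-invariants commutes with reduction.
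\end{LM}

\begin{proof}
Only the case $\kk=\Fl$ needs proof. By \cite{BK}, $\rho_i$ is compactly induced from a representation of a group $\mathbf J$, whose restriction $\lambda$ to the maximal compact subgroup $\mathbf J^0$ is irreducible. The map $\val\circ\det$ identifies $\mathbf J/\mathbf J^0$ with $f_i\Z$. The group $\mathbf J^0$ is an extension of $GL(m,\mathbb F_{q'})$ by a pro-$p$ group, where $q'^m=q^{f_i}$, and $\dim\lambda$ is a power of $p$ times $\prod_{0<j<m}(q'^j-1)$.

As $\ell\nmid q^{f_i}-1$, the representation $\lambda$ has defect zero, so its lattice $\lambda_R$ is projective. The integral form of $\rho_i[x_i]$ is a sum of $f_i$ copies of $\ind_{\mathbf J^0}^{G_{n_i}}\lambda_R$, so it is finitely generated and projective. Parabolic induction preserves these properties, by the second adjunction theorem of \cite{D}.

By projectivity, if a cuspidal representation reduces to an unramified twist of $\bar\rho_i$, then it is an unramified twist of $\rho_i$. Next, $I_F$ is an extension of $\Z_\ell$ by a group of order prime to $\ell$. By Clifford theory, its irreducible smooth representations remain irreducible modulo $\ell$. As $\phi_i$ and $\bar\phi_i$ are irreducible and $W_F/I_F$ is cyclic, the restriction of each to $I_F$ is a sum of $f_i$ distinct irreducible representations.

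Hence the invariants of $\phi_i\otimes\phi_j$ and of its reduction both have dimension $f_i$ if $\rho_j^\vee$ is an unramified twist of $\rho_i$, and both vanish otherwise. The same argument applies to $\phi_i^\vee\otimes\phi_j$. Finally, $\wedge^2$ is a direct summand of the tensor square because $\ell\neq2$.
\end{proof}

\subsection{The equality for products of banal cuspidal representations}

In this subsection all $\bar\rho_i$ are banal. Put
$$\bar\phi=\bigoplus_{i\geq1}\bar\phi_i,\qquad \n=\bigoplus_{1\leq i<j\leq t}\Hom_{W_F}(\bar\phi_i\nu,\bar\phi_j).$$
Each $\N\in\n$ defines a Weil-Deligne representation $(\bar\phi,\N)$.

\begin{LM}\label{chains}
Every $(\bar\phi,\N)$ with $\N\in\n$ is isomorphic to the representation attached, as in Lemma \ref{upper}, to a partition of $\{1,\dots,t\}$ into chains for the $\bar\rho_i$.
\end{LM}

\begin{proof}
The pair $(\bar\phi,\N)$ is a nilpotent representation of a union of linear or cyclic quivers, so it is a direct sum of uniserial objects. Its composition series with successive quotients $\bar\phi_1,\dots,\bar\phi_t$, read from the top, form a nonempty projective variety. The torus that scales the uniserial summands has a fixed point on this variety. A fixed composition series is a shuffle of the composition series of the summands, and this shuffle gives the partition.
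\end{proof}

There are thus finitely many isomorphism classes, and one of them occurs on a dense open subset of $\n$. We denote it by $\phi(\pi)$. It is the generic extension of the $\bar\phi_i$, in the given order.

\begin{prop}\label{banalthm}
If all $\bar\rho_i$ are banal, then $I(\pi)=\LG(\phi(\pi))\,\kk\XY$.
\end{prop}

\begin{proof}
Choose a partition into chains that represents $\phi(\pi)$, and choose the lifts so that these are also chains for the $\rho_i$. By Lemma \ref{upper} at $x_i=1$, the reduction of $\LG(\phi')^{-1}$ is a common denominator of $I(\pi)$. This reduction divides $\LG(\phi(\pi))^{-1}$, because $(\ker\N)^{I_F}$ can only grow under reduction. This proves the inclusion $\subset$.

It is enough to prove the other inclusion locally at each $(X_0,Y_0)\in(\kk^\times)^2$. Let $\beta_0:B_R\to\kk\XY$ be reduction followed by $x_i\mapsto1$. Let $\m\subset B_R$ be the inverse image of the ideal of $(X_0,Y_0)$.\\

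\emph{A graded variety.} Put
$$T=\bar\phi[X_0]\oplus(\wedge^2\bar\phi)[Y_0]=\bigoplus_eT_e,\qquad D=T^{W_F},\qquad D'=(T\nu^{-1})^{W_F}.$$
By Lemma \ref{banal} and Schur's lemma, $D$ has a basis of vectors $d_e\in T_e$ indexed by the edges with $a_e\in\m$. Likewise $D'$ has a basis $d'_e$ indexed by the edges with $b_e\in\m$. The space $\n$ has a basis $\N_{ij}$ indexed by the pairs $i<j$ with $\bar\rho_j\simeq\bar\rho_i\nu$.

The space $\n$ maps $D$ to $D'$. We have $\N_{ij}d_e=0$ unless $e=ik$ for some $k$ and $b_{jk}\in\m$. In that case $\N_{ij}d_{ik}$ is a nonzero multiple of $d'_{jk}$, because $T_{ik}\to T_{jk}$ is injective or split surjective.

To $d_{ij}$, $d'_{ij}$ and $\N_{ij}$ we attach the monomials $y_{ij},y'_{ij},\eta_{ij}\in B_R^\times$ defined by
$$1-y_{ij}=L(z_{ij},\phi_i\otimes\phi_j)^{-1},\qquad 1-y'_{ij}=L(qz_{ij},\phi_i\otimes\phi_j)^{-1},$$
$$1-\eta_{ij}=L(qx_j/x_i,\phi_i^\vee\otimes\phi_j)^{-1}.$$
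Up to factors outside $\m$, we have $1-y_e=a_e$ and $1-y'_e=b_e$. For $e=ii$, this holds because a twist of $\bar\phi_i\otimes\bar\phi_i$ has at most one invariant line. Also $\beta_0(\eta_{ij})=1$. Finally $y'_{jk}=\eta_{ij}y_{ik}$ whenever all three are defined: the two sides have the same exponents, and both equal $1$ where $\eta_{ij}=y_{ik}=1$.

Let $\mathcal O=\kk[\n\times D]$. Besides its usual grading, we grade it by the group $B_R^\times$, giving the coordinates the degrees $\eta_{ij}$ and $y_e$. The component along $d'_e$ of the map $(\N,d)\mapsto\N d$ is homogeneous of degree $y'_e$. Let $\mathcal Q$ be the quotient of $\mathcal O$ by these components. Choose a finite graded free resolution of $\mathcal Q$, and let $P\in B_R$ be the alternating sum of the degrees of its basis elements.

Let $o\in\n\times D$, and let $\beta:B_R\to B'$ be a ring homomorphism that sends to $1$ the degree of every coordinate not vanishing at $o$. The ideal of $o$ is then homogeneous for the induced grading by $B'^\times$. Tensoring the resolution with the residue field $\kk(o)$ gives
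\begin{equation}\label{tor}
\beta(P)=\sum_m(-1)^m\,\mathrm{ch}\,\mathrm{Tor}_m^{\mathcal O}(\mathcal Q,\kk(o)),
\end{equation}
where $\mathrm{ch}$ denotes the sum of the degrees of a homogeneous basis.\\

\emph{The wheel conditions.} Let $\p$ be a wheel over $(a_{ik},b_{jk})$ such that $\p\cap B_R\subset\m$. Then $d_{ik}$ and $d'_{jk}$ are defined, and hence so is $\N_{ij}$. Modulo $\p$ we have $y_{ik}=y'_{jk}=1$, so $\eta_{ij}=1$. The point $o=(\N_{ij},d_{ik})$ is outside the support of $\mathcal Q$. So (\ref{tor}), with $B'=B/\p$, gives $P\in\p$.

Each remaining wheel contains an element of $B_R-\m$. Let $P_0$ be the product of such elements, one for each of these wheels. Then $P_0P\in\mathcal J$, and the series $P_0P/a$ has coefficients in $(\Pi_R)_\theta$. By Theorem \ref{wheelthm} it lies in $\LL(\Pi_R)$. By Lemma \ref{banal} and Theorem \ref{main}, it lies in $I(\Pi_R)$. Therefore $\beta_0(P)/\beta_0(a)$ belongs to the localisation of $I(\pi)$ at $(X_0,Y_0)$.\\

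\emph{The order of the pole.} Apply (\ref{tor}) to $\beta_0$ and $o=(\N,0)$, with $\N$ general. The rank of the elements of $\n$ on $D$ is constant near $\N$. So near $o$, the scheme $\mathrm{Spec}\,\mathcal Q$ is a vector subbundle, cut out by any maximal set of components that are linearly independent at $\N$. The Koszul complex on these components shows that $\beta_0(P)$ is the product of the $1-y$, where $y$ runs over the degrees of a homogeneous basis of $D/(D\cap\ker\N)$.

Let $D_y$ be the span of the $d_e$ with $\beta_0(y_e)=y$. Up to a unit at $(X_0,Y_0)$, we obtain
\begin{equation}\label{pole}
\beta_0(P)/\beta_0(a)=\prod_y(1-y)^{-\dim(D_y\cap\ker\N)}.
\end{equation}
Here $y$ is $(X/X_0)^f$ or $(Y/Y_0)^f$ for some $f$. Let $m_y$ be the multiplicity of the root $1$ of $z^f-1$.

The generalised $1$-eigenspace of $Fr$ in $T^{I_F}$ splits in the same way, into spaces $\widehat D_y$, and $\ker\N$ is compatible with this splitting. By Lemma \ref{banal}, $\widehat D_y$ is killed by $Fr^f-1$, hence by $(Fr-1)^{m_y}$. Its subspace of fixed vectors is $D_y$. Thus
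$$\dim(\widehat D_y\cap\ker\N)\leq m_y\dim(D_y\cap\ker\N).$$
This says that $\LG(\phi(\pi))$ is a multiple of (\ref{pole}) in the local ring at $(X_0,Y_0)$, as required.
\end{proof}

\subsection{The equality for representations of Whittaker type}

Let $\bar\rho$ be a cuspidal representation that is not banal, with lift $\rho$. Let $d$ be the degree of $L(z,\wedge^2\phi(\rho))^{-1}$. We put
$$L_0(z,\bar\rho)=\begin{cases}\overline{L(z,\wedge^2\phi(\rho))}&\text{if }q^d\neq1\text{ in }\kk,\\ 1&\text{otherwise.}\end{cases}$$
In the first case $d=f/2$ and $q^d=-1$. The case $t=1$ of the next theorem shows that $L_0$ does not depend on the lift.

\begin{thm}\label{modthm}
Let $\kk$ be $\C$, or $\Fl$ for any prime $\ell\neq p$. Let $\pi=\bar\rho_1\times\dots\times\bar\rho_t$ be any product of cuspidal representations over $\kk$, and let $\pi_b$ be the product of its banal factors, in the same order. Then $I(\pi)$ is the principal fractional ideal of $\kk\XY$ generated by
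$$L(X,\phi(\pi_b))\;L(Y,\wedge^2\phi(\pi_b))\prod_{\bar\rho_i\ \mathrm{not\ banal}}L_0(Y,\bar\rho_i).$$
The same formula holds for every quotient of $\pi$ of Whittaker type.
\end{thm}

\begin{proof}
Suppose that $\bar\rho_i$ is not banal. Then $\bar a_{ij}=\bar b_{ij}$ for $j\neq i$, because $q^{f_i}=1$. The polynomials $\bar a_{ii}$ and $\bar b_{ii}$ are equal if $L_0(z,\bar\rho_i)=1$, and comaximal otherwise. Moreover $\bar\rho_i$ commutes with every cuspidal representation: this follows from (b) for those not isomorphic to it, and is trivial for the others.

Let $\pi'$ be the product of the other factors. Moving $\bar\rho_i$ to the front and to the end, we see from (\ref{peel}) that $I(\pi)$ contains $I(\pi')$ and $(\bar b_{ii}/\bar a_{ii})I(\pi')$, taken at $x_i=1$. So it contains $L_0(Y,\bar\rho_i)I(\pi')$. By induction and Proposition \ref{banalthm}, $I(\pi)$ contains the stated generator.\\

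For the converse, let $K$ be an algebraic closure of $\kk(x_1,\dots,x_t)$, and let $\Pi_K$ be the family with scalars in $K$. By (b), its subproducts $\Pi_S$ are irreducible and its factors commute. The $\Pi_S$ have distinct central characters. Let $1\leq k<n$. The composition factors of $\Pi_K^{(n-k)}$ are the $\Pi_S$ with $\sum_{i\in S}n_i=k$, each occurring once.

By Lemma \ref{restr}(3), $\K_k(\Pi_K)$ contains each of the spaces $\K_k(\Pi_S)$. The image of $\K_k(\Pi_S)$ modulo $\K_k^0(\Pi_K)$ is isomorphic to $\Pi_S$. By Lemma \ref{restr}(2), these images span the quotient. Lemma \ref{restr}(1) and induction on $k$ now give
$$I_{n-1}(\Pi_K)=\sum_{S\subsetneq\{1,\dots,t\}}I(\Pi_S),$$
where the term for $S=\emptyset$ is $K\XY$. The same holds for $\tilde\Pi_K$.

Every $\Phi$ is a sum $\Phi_1+\Phi_2$ with $\Phi_1(0)=0$ and $\widehat\Phi_2(0)=0$. Write $a_S$, $b_S$ and $J_S$ for the objects attached to $\Pi_S$. Lemma \ref{restr}(1) and the functional equation give
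$$\bar a\,I(\Pi_K)=\sum_{S\subsetneq\{1,\dots,t\}}\big((\bar a/a_S)J_S+(\bar b/b_S)J_S\big).$$
By induction on $t$, every element of $\bar aI(\Pi_K)$ is divisible by the product of those $\bar a_e$ that are equal to $\bar b_e$.

Write $\bar a=a'a''$, where $a''$ is the product over the edges containing a positive index $i$ with $\bar\rho_i$ not banal. Put $L_0=\prod L_0(x_i^2Y,\bar\rho_i)$, the product being over these indices. We have shown that $a'z/L_0$ is a Laurent polynomial in $X$ and $Y$ for every $z\in I(\Pi_R\otimes_R\kk)$. Its coefficients lie in $\kk[x_1^{\pm1},\dots,x_t^{\pm1}]$, because those of $z$ do.

Now set $x_i=1$ for the banal indices only. Apply Lemma \ref{upper} to the chains of $\phi(\pi_b)$, with each other index forming a chain by itself. As at the start of the proof of Proposition \ref{banalthm}, we find that $a''z/\LG(\phi(\pi_b))$ is a Laurent polynomial. So the denominator of
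$$z\big/\big(\LG(\phi(\pi_b))\,L_0\big)$$
divides both $a'$ and $a''$. These are coprime, because $a'\in\kk[X,Y]$ while every irreducible factor of $a''$ involves one of the remaining variables $x_i$. The quotient is therefore a Laurent polynomial. Setting the remaining variables equal to $1$ completes the proof.
\end{proof}

\begin{rem}
Let $\kk=\C$, and let $\Delta_1\times\dots\times\Delta_r$ be induced of Langlands type. It is a quotient of the product $\pi$ obtained by writing each segment in increasing order. A nonsplit extension of $\phi(\Delta_i)$ by $\phi(\Delta_j)$ requires $\Delta_i$ to precede $\Delta_j$, which is excluded for $i<j$. So $\phi(\pi)=\bigoplus\phi(\Delta_i)$ is the Langlands parameter. Since Theorem \ref{modthm} is an equality of ideals, it can be specialised to every line $(s_1,s_2)=(s+t+1/2,2s)$. The line $t=0$ gives the main theorem of \cite{M15}.
\end{rem}

\begin{thebibliography}{BZSV}

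\bibitem[BZSV]{BZSV} D. Ben-Zvi, Y. Sakellaridis and A. Venkatesh, \emph{Relative Langlands duality}, arXiv:2409.04677.

\bibitem[Be]{Be} J. Bernstein, \emph{Representations of $p$-adic groups}, lectures at Harvard University, notes by K. Rumelhart, 1992.

\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem[BF]{BF} D. Bump and S. Friedberg, \emph{The exterior square automorphic $L$-functions on $GL(n)$}, Festschrift in honor of I. I. Piatetski-Shapiro, Part II, 1990.

\bibitem[BK]{BK} C. Bushnell and P. Kutzko, \emph{The admissible dual of $GL(N)$ via compact open subgroups}, Ann. of Math. Studies 129, 1993.

\bibitem[CS]{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II}, Compositio Math. 41 (1980).

\bibitem[CP]{CP} J. Cogdell and I. Piatetski-Shapiro, \emph{Derivatives and $L$-functions for $GL_n$}, in Representation theory, number theory, and invariant theory, Progr. Math. 323, 2017.

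\bibitem[D]{D} J.-F. Dat, \emph{Finitude pour les repr\'esentations lisses de groupes $p$-adiques}, J. Inst. Math. Jussieu 8 (2009).

\bibitem[Dr]{Dr} J. Droschl, \emph{The generic extension map and modular standard modules}, arXiv:2503.08475.

\bibitem[FO]{FO} B. Feigin and A. Odesskii, \emph{Quantized moduli spaces of the bundles on the elliptic curve and their applications}, NATO Sci. Ser. II 35, 2001.

\bibitem[H]{H} D. Helm, \emph{Whittaker models and the integral Bernstein center for $GL_n$}, Duke Math. J. 165 (2016).

\bibitem[HM]{HM} D. Helm and G. Moss, \emph{Converse theorems and the local Langlands correspondence in families}, Invent. Math. 214 (2018).

\bibitem[JPS]{JPS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Rankin-Selberg convolutions}, Amer. J. Math. 105 (1983).

\bibitem[JLS]{JLS} Y. Jin, D. Liu and B. Sun, \emph{On local Bump-Friedberg integrals}, arXiv:2612.07014.

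\bibitem[Jo]{Jo} Y. Jo, \emph{Local exterior square and Asai $L$-functions for $GL(n)$ in odd characteristic}, Pacific J. Math. 322 (2023).

\bibitem[KM1]{KM1} R. Kurinczuk and N. Matringe, \emph{Rankin-Selberg local factors modulo $\ell$}, Selecta Math. 23 (2017).

\bibitem[KM2]{KM2} R. Kurinczuk and N. Matringe, \emph{Characterisation of the poles of the $\ell$-modular Asai $L$-factor}, Bull. Soc. Math. France 148 (2020).

\bibitem[M14]{M14} N. Matringe, \emph{Linear and Shalika local periods for the mirabolic group, and some consequences}, J. Number Theory 138 (2014).

\bibitem[M15]{M15} N. Matringe, \emph{On the local Bump-Friedberg $L$-function}, J. Reine Angew. Math. 709 (2015); arXiv:1301.0350.

\bibitem[M17]{M17} N. Matringe, \emph{On the local Bump-Friedberg $L$-function II}, Manuscripta Math. 152 (2017); arXiv:1411.6046.

\bibitem[MS]{MS} A. M\'inguez and V. S\'echerre, \emph{Repr\'esentations lisses modulo $\ell$ de $GL_m(D)$}, Duke Math. J. 163 (2014).

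\bibitem[Mo]{Mo} G. Moss, \emph{Interpolating local constants in families}, Math. Res. Lett. 23 (2016).

\bibitem[N]{N} A. Negu\c{t}, \emph{Shuffle algebras for quivers and wheel conditions}, J. Reine Angew. Math. 795 (2023).

\bibitem[Re]{Re} M. Reineke, \emph{Generic extensions and multiplicative bases of quantum groups at $q=0$}, Represent. Theory 5 (2001).

\bibitem[SV]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).

\bibitem[V1]{V1} M.-F. Vign\'eras, \emph{Repr\'esentations $\ell$-modulaires d'un groupe r\'eductif $p$-adique avec $\ell\neq p$}, Progr. Math. 137, 1996.

\bibitem[V2]{V2} M.-F. Vign\'eras, \emph{Correspondance de Langlands semi-simple pour $GL(n,F)$ modulo $\ell\neq p$}, Invent. Math. 144 (2001).

\bibitem[Z]{Z} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

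\bibitem[Zh]{Zh} Y. Zhao, \emph{The Feigin-Odesskii wheel conditions and sheaves on surfaces}, preprint, 2019.

\end{thebibliography}

\end{document}
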